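\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{A Proof of Mead's Theorem for Polycubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
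In 1979 Mead proved that whenever a $d$-dimensional cube is cut into simplices of equal volume, their number is divisible by $d!$. The case $d=2$ is Monsky's theorem, which Stein and Praton later extended from the square to all polyominoes. We prove the common generalisation of these results: Mead's divisibility holds for every polycube in every dimension. It holds, more generally, for every finite union of axis-parallel boxes with real coordinates and for every stack of prisms over balanced polygons. The proof rests on a $p$-adic version of Cavalieri's principle.
\end{abstract}

\section{Introduction}

By a \emph{polytope} in $\R^d$ we mean a finite union of $d$-dimensional simplices. An \emph{equidissection} of a polytope is a decomposition into finitely many simplices of equal volume with disjoint interiors. The simplices need not meet face to face, and their vertices may be arbitrary real points. The number of simplices is the \emph{size} of the equidissection, and one would like to know which sizes occur.

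In 1970 Monsky proved, using a $2$-adic valuation and Sperner's lemma, that every equidissection of a square has even size \cite{Monsky1970}. In 1979 Mead carried the method to all dimensions and all primes. He showed that the sizes of the equidissections of the $d$-dimensional cube are exactly the multiples of $d!$ \cite{Mead1979}; see also \cite{BekkerNetsvetaev1998}.

In the plane, the square has since been replaced by much more general shapes. Monsky treated centrally symmetric polygons in 1990 \cite{Monsky1990}. Polyominoes were treated by Stein in 1999 when the number of cells is odd \cite{Stein1999}, and by Praton in 2002 in general \cite{Praton2002}. All these polygons are \emph{balanced}: when the boundary is traversed once, the edge vectors parallel to any given line add up to zero. Stein conjectured that balanced polygons have only even equidissections \cite{Stein2000}. Rudenko proved this for dissections with rational vertices \cite{Rudenko2014}, and Krachun recently proved it in general \cite{Krachun2026}. The earlier work is surveyed in \cite{Stein2004}.

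A \emph{polycube} is a finite union of unit cubes of the lattice $\mathbb Z^d$. The theorems of Mead and of Stein and Praton leave the following question, which to our knowledge has not been answered in any dimension $d\ge3$.

\begin{question}\label{q:polycube}
Is the size of every equidissection of a polycube in $\R^d$ divisible by $d!$?
\end{question}

We show that the answer is yes, and that the cells need not be cubes or have commensurable sides.

\begin{theorem}\label{thm:boxes}
If a finite union of axis-parallel boxes in $\R^d$ is dissected into $n$ simplices of equal volume, then $d!$ divides $n$. In particular, this holds for every polycube.
\end{theorem}

The cube shows that $d!$ cannot be replaced by a larger number. Theorem~\ref{thm:boxes} is a special case of a result that also covers balanced polygons. Let $d\geq 2$, and fix linear subspaces $E_2\subset E_3\subset\dots\subset E_d=\R^d$ with $\dim E_j=j$. A \emph{tower} is a translate of a Minkowski sum
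\[
Q+[0,1]v_3+\dots+[0,1]v_d,
\]
where $Q\subset E_2$ is a balanced polygon and $v_j\in E_j\setminus E_{j-1}$. A polytope is \emph{layered} if, for some choice of the subspaces $E_j$, its indicator function agrees almost everywhere with an integer combination of indicator functions of towers. For example, a polytope in $\R^3$ is layered if it is assembled from right or oblique prisms whose bases are horizontal balanced polygons.

\begin{theorem}\label{thm:main}
The size of every equidissection of a layered polytope in $\R^d$ is divisible by $d!$.
\end{theorem}

Thus, for instance, a prism over a centrally symmetric polygon can be cut into tetrahedra of equal volume only if their number is a multiple of six.

The arguments of Rudenko and Krachun record only the side vectors of the triangles, so they are insensitive to translating the pieces. No argument with this property can answer Question~\ref{q:polycube}: Example~\ref{ex:nine} describes a polytope that has an equidissection into nine tetrahedra, although one cut and one translation turn it into a polycube. We therefore keep track of positions and argue by induction on the dimension. An ordinary horizontal section of a simplex is determined by the vertices above and below a given height. We instead separate the vertices according to whether their heights lie in a given $p$-adic ball. The resulting section is only a formal sum of simplices, but their volumes are controlled $p$-adically by that of the original simplex. The volume of a layered polytope is a weighted sum of the volumes of finitely many such sections, and the weights compensate exactly for the loss in this estimate. The induction for Theorem~\ref{thm:main} starts in the plane, where we use Krachun's theorem on flows \cite{Krachun2026}. Theorem~\ref{thm:boxes} does not need that input.

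Section~\ref{sec:slicing} constructs the sections and proves a bound for the volume of a layered chain over a valued field. Section~\ref{sec:main} applies this bound to equidissections.

\section{Slicing along balls}\label{sec:slicing}

Let $K$ be a field of characteristic zero. We write $C_*(K^d)$ for the oriented chain complex of the full simplex with vertex set $K^d$. Thus $C_j(K^d)$ is generated by symbols $[x_0,\dots,x_j]$ with $x_i\in K^d$, which are alternating in the $x_i$ and vanish when two of the points coincide, and $\partial$ is the usual boundary map. For a $d$-simplex put
\[
\det[x_0,\dots,x_d]=\det(x_1-x_0,\dots,x_d-x_0),
\]
and call the simplex \emph{flat} if its determinant is zero. Let $\cP(K^d)$ be the quotient of $C_d(K^d)$ by the flat simplices and by $\partial C_{d+1}(K^d)$. The determinant vanishes on boundaries, so $\det/d!$ induces a translation-invariant homomorphism
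\[
\vol:\cP(K^d)\to K .
\]

The \emph{height} $h(x)$ of a point $x\in K^d$ is its first coordinate. We identify $K^{d-1}$ with the hyperplane of height zero, and write $\overline x\in K^{d-1}$ for the coordinate projection of $x$. Fix a total order on each of the sets $K^j$. For $u,u'\in K^d$, the prism operator $\Pi_{u,u'}:C_j(K^{d-1})\to C_{j+1}(K^d)$ is given on increasing tuples by
\[
\Pi_{u,u'}[q_0,\dots,q_j]=\sum_{i=0}^j(-1)^i\,[u+q_0,\dots,u+q_i,\;u'+q_i,\dots,u'+q_j].
\]
It satisfies the standard identity
\begin{equation}\label{eq:prism}
\partial\,\Pi_{u,u'}Q+\Pi_{u,u'}\partial Q=(u'+Q)-(u+Q).
\end{equation}
For $j=d-1$, each of the $d$ signed terms in the definition has determinant equal to $(h(u')-h(u))\det[q_0,\dots,q_{d-1}]$. Together with \eqref{eq:prism}, this shows that $\Pi_{u,u'}$ induces a map $\cP(K^{d-1})\to\cP(K^d)$ and that
\begin{equation}\label{eq:prism-volume}
\vol(\Pi_{u,u'}Q)=\bigl(h(u')-h(u)\bigr)\vol(Q).
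\end{equation}

The \emph{sides} of an oriented triangle $[x,y,z]$ in $K^2$ are the vectors $y-x$, $z-y$ and $x-z$. For a line $\ell\subset K^2$ through the origin, let $\beta_\ell[x,y,z]$ be the sum of those sides that lie in $\ell$. This quantity vanishes on flat triangles and on boundaries, so it defines a homomorphism $\beta_\ell:\cP(K^2)\to\ell$. We define the subgroups $\cL(K^d)\subseteq\cP(K^d)$ of \emph{layered classes} recursively:
\begin{enumerate}
\item[(i)] $\cL(K^2)$ is the common kernel of all the maps $\beta_\ell$;
\item[(ii)] for $d\ge3$, the group $\cL(K^d)$ is generated by the classes $\Pi_{u,u'}Q$ with $u,u'\in K^d$ and $Q\in\cL(K^{d-1})$.
\end{enumerate}
Each of these subgroups is invariant under translations.

For the rest of the section, $K$ is finitely generated over $\Q$, $p$ is a prime, and $|\cdot|$ is a discrete absolute value on $K$ that extends the $p$-adic absolute value on $\Q$. For a real number $\rho>0$, a class in $\cP(K^d)$ is \emph{$\rho$-small} if it is an integer combination of simplices $\sigma$ with $|\det\sigma|\le\rho$. We shall prove the following bound.

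\begin{theorem}\label{thm:bound}
Let $d\ge2$. If $z\in\cL(K^d)$ is $\rho$-small, then $|p\cdot\vol(z)|<\rho$.
\end{theorem}

\begin{remark}
For an arbitrary $\rho$-small class, the ultrametric inequality gives only $|d!\,\vol(z)|\le\rho$, and a single simplex can attain equality. Theorem~\ref{thm:bound} says that for layered classes the denominator $d!$ disappears, up to a loss of less than one factor of $p$. This loss will be harmless, because we apply the bound to a rational number.
\end{remark}

We first define the sections. Let $c,t\in K$ be distinct, and put
\[
r=|t-c|,\qquad B=\{w\in K:|w-c|<r\}.
\]
Call a point of $K^d$ \emph{inner} if its height lies in $B$, and \emph{outer} otherwise. If $x$ is inner and $y$ is outer, the line through them contains exactly one point of height $t$, namely
\[
x*y=(1-\lambda)x+\lambda y,\qquad \lambda=\frac{t-h(x)}{h(y)-h(x)}.
\]
By the ultrametric inequality,
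\begin{equation}\label{eq:integral}
|t-h(x)|=r\le|h(y)-h(x)|,\qquad\text{and hence}\qquad |\lambda|\le1,\quad|1-\lambda|\le1.
\end{equation}

The \emph{slicing operator} $S=S_{c,t}:C_j(K^d)\to C_{j-1}(K^{d-1})$ is defined as follows. It sends a simplex to zero if all its vertices are inner or all are outer. Up to sign, every other simplex has the form $[x_0,\dots,x_a,y_0,\dots,y_b]$, with inner points $x_0<\dots<x_a$ and outer points $y_0<\dots<y_b$. We then set
\begin{equation}\label{eq:slice}
S[x_0,\dots,x_a,y_0,\dots,y_b]
=(-1)^a\sum_{\gamma}\sgn(\gamma)\,
\bigl[\overline{x_{i_0}*y_{j_0}},\dots,\overline{x_{i_{a+b}}*y_{j_{a+b}}}\bigr].
\end{equation}
Here $\gamma=((i_0,j_0),\dots,(i_{a+b},j_{a+b}))$ runs over the lattice paths from $(0,0)$ to $(a,b)$ with steps $(1,0)$ and $(0,1)$, and $\sgn(\gamma)$ is the sign of the corresponding shuffle. In other words, we take the standard triangulation of a product of two simplices and send its vertex $(i,j)$ to $\overline{x_i*y_j}$.

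\begin{example}
Consider a tetrahedron with inner vertices $x_0<x_1$ and outer vertices $y_0<y_1$, and write $z_{ij}=\overline{x_i*y_j}$. Then
\[
S[x_0,x_1,y_0,y_1]=[z_{00},z_{01},z_{11}]-[z_{00},z_{10},z_{11}].
\]
Suppose that $K\subset\R$ and that, in the usual order, the $x_i$ lie below height $t$ and the $y_j$ above it. Then this is the familiar quadrilateral section of the tetrahedron. In general, the points $x_i*y_j$ may lie far outside the real tetrahedron, but by \eqref{eq:integral} they always lie inside it in the $p$-adic sense.
\end{example}

Two propositions make up the induction step for Theorem~\ref{thm:bound}. The first describes the effect of slicing on small simplices and on prisms. The second chooses the balls along which we slice.

\begin{proposition}\label{prop:slice}
Let $d\ge2$. The operator $S=S_{c,t}$ induces a homomorphism $\cP(K^d)\to\cP(K^{d-1})$ with the following properties.
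\begin{enumerate}
\item[(i)] If $z$ is $\rho$-small, then $Sz$ is $(\rho/r)$-small.
\item[(ii)] For all $u,u'\in K^d$ there is a vector $w\in K^{d-1}$ such that, for every $Q\in\cP(K^{d-1})$,
\[
S\,\Pi_{u,u'}Q=\bigl(\one_B(h(u))-\one_B(h(u'))\bigr)\,(w+Q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the identity
\begin{equation}\label{eq:anticommute}
\partial S=-S\partial .
\end{equation}
On a simplex with vertices of only one kind, both sides vanish. Now let $X$ be an inner simplex of dimension $a$, let $Y$ be an outer simplex, and write $[X,Y]$ for their join. The sum in \eqref{eq:slice} is the image of $X\otimes Y$ under the shuffle map, followed by the map induced by $(x,y)\mapsto\overline{x*y}$. The shuffle map is a chain map \cite[Section~5]{EilenbergMacLane1953}, and hence so is this composite, which we denote by $\nabla$. Modulo simplices with vertices of only one kind,
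\[
\partial[X,Y]=[\partial X,Y]+(-1)^{a+1}[X,\partial Y].
\]
Consequently,
\[
S\partial[X,Y]=(-1)^{a-1}\nabla(\partial X\otimes Y)-\nabla(X\otimes\partial Y)
=-(-1)^a\,\partial\nabla(X\otimes Y)=-\partial S[X,Y].
\]

Next, let $\sigma=[x_0,\dots,x_a,y_0,\dots,y_b]$ be a $d$-simplex with vertices of both kinds, and let $\tau=[\overline{z_1},\dots,\overline{z_d}]$ be one of the terms in \eqref{eq:slice}. Each $z_k$ has the form $x_i*y_j$. By \eqref{eq:integral}, each of the points $x_0,z_1,\dots,z_d$ is an affine combination of the vertices of $\sigma$ with coefficients of absolute value at most $1$. The matrix of these coefficients has determinant of absolute value at most $1$, so
\[
|\det[x_0,z_1,\dots,z_d]|\le|\det\sigma|.
\]
All the points $z_k$ have height $t$. The left-hand side therefore equals $|t-h(x_0)|\,|\det\tau|$, and \eqref{eq:integral} gives
\begin{equation}\label{eq:estimate}
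r\,|\det\tau|\le|\det\sigma|.
\end{equation}
In particular, $S$ sends flat simplices to combinations of flat simplices. By \eqref{eq:anticommute} it also sends boundaries to boundaries, so it descends to $\cP(K^d)$. Statement (i) follows from \eqref{eq:estimate}.

It remains to prove (ii). Put $\varepsilon=\one_B(h(u))-\one_B(h(u'))$. If $\varepsilon=0$, then all vertices of the prism are of the same kind and there is nothing to prove. Suppose that $\varepsilon=\pm1$. Let $u''=(1-\mu)u+\mu u'$ be the point of height $t$ on the line through $u$ and $u'$, and put $w=\overline{u''}$. Consider the map
\[
F=\varepsilon\,S\,\Pi_{u,u'}:C_*(K^{d-1})\to C_*(K^{d-1}).
\]
The operator $S$ kills horizontal simplices, so \eqref{eq:prism} and \eqref{eq:anticommute} show that $F$ is a chain map. On vertices, $F[q]=[w+q]$.

For $q,q'\in K^{d-1}$, the point of height $t$ on the line through $u+q$ and $u'+q'$ is $u''+(1-\mu)q+\mu q'$. Hence, for every simplex $\sigma$, all vertices occurring in $F\sigma$ lie in the affine subspace $w+\aff(\sigma)$. Thus $F$ and translation by $w$ are augmentation-preserving chain maps with a common acyclic carrier, which assigns to $\sigma$ the full simplex on $w+\aff(\sigma)$. The acyclic carrier theorem \cite[Theorem~13.3]{Munkres1984} provides a chain homotopy $D$ with the same carrier:
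\[
F\sigma-(w+\sigma)=\partial D\sigma+D\partial\sigma .
\]
If $\sigma$ has dimension $d-1$, each simplex in $D\partial\sigma$ lies in a translate of the affine hull of a facet of $\sigma$, and is therefore flat. So $F\sigma=w+\sigma$ in $\cP(K^{d-1})$, as required.
\end{proof}

\begin{proposition}\label{prop:expansion}
Let $W=\{c_0,\dots,c_m\}$ be a set of $m+1$ elements of $K$. There are elements $t_i\ne c_i$, for $1\le i\le m$, such that the balls $B_i=\{w\in K:|w-c_i|<|t_i-c_i|\}$ satisfy
\[
b-a=\sum_{i=1}^m(t_i-c_i)\bigl(\one_{B_i}(a)-\one_{B_i}(b)\bigr)
\qquad\text{for all }a,b\in W .
\]
\end{proposition}

\begin{proof}
Among the points $c_0,\dots,c_{i-1}$ that are nearest to $c_i$, let $t_i$ be the one with the smallest index, and put $r_i=|t_i-c_i|$. Then $B_i$ contains $c_i$ but none of $c_0,\dots,c_{i-1}$. We claim that for distinct $i,k\geq 1$,
\begin{equation}\label{eq:same-side}
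c_k\in B_i\quad\Longleftrightarrow\quad t_k\in B_i .
\end{equation}
If $i>k$, neither point lies in $B_i$. Let $i<k$. If $c_k\in B_i$, then $|t_k-c_k|\le|c_i-c_k|<r_i$, so $t_k\in B_i$. Conversely, suppose that $t_k\in B_i$ and $c_k\notin B_i$. Then $|c_k-t_k|=|c_k-c_i|\ge r_i$, whence
\[
|c_k-t_i|\le\max\bigl(|c_k-c_i|,r_i\bigr)=|c_k-t_k| .
\]
But $t_i$ has index less than $i$, while $t_k\in B_i$ has index at least $i$. This contradicts the choice of $t_k$ and proves \eqref{eq:same-side}.

Put $\phi=\sum_i(c_i-t_i)\one_{B_i}$. Since $c_k\in B_k$ and $t_k\notin B_k$, it follows from \eqref{eq:same-side} that $\phi(c_k)-\phi(t_k)=c_k-t_k$ for every $k\ge1$. By induction on $k$, the function $\phi(w)-w$ is constant on $W$, which is the assertion.
\end{proof}

\begin{remark}
Proposition~\ref{prop:expansion} is a finite form of the van der Put expansion of the identity function; see \cite{Schikhof1984}. What matters to us is that the coefficient of each ball has absolute value equal to its radius. For example, take $K=\Q$, $p=2$ and $c_i=i$ for $0\le i\le3$. The balls are the $2$-adic residue classes $1\bmod2$, $2\bmod4$ and $3\bmod4$, and the coefficients $c_i-t_i$ are $1$, $2$ and $2$. For a polycube whose three horizontal layers have areas $A_1,A_2,A_3$, the resulting formula for the volume is
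\[
A_1+A_2+A_3=(A_1-A_2+A_3)+2(A_2-A_3)+2A_3 .
\]
\end{remark}

We can now prove the volume bound.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We use induction on $d$, starting with $d=2$. If $p$ is odd, then $|\vol(z)|\le\rho$ because $|2|=1$, and the assertion follows from $|p|<1$. For $p=2$ we use the following theorem of Krachun \cite[Theorem~3 and Remark~11]{Krachun2026}, which for $K=\Q$ is due to Rudenko \cite{Rudenko2014}.

\begin{quote}
\emph{Let $K$ be finitely generated over $\Q$, with a discrete absolute value extending the $2$-adic one. Label the oriented edges of a finite loopless trivalent multigraph by vectors in $K^2$, so that reversing an edge negates its label and the three labels leaving each vertex have sum zero. For each vertex $v$, let $A_v$ be the determinant of two of these three labels, taken in either order. If the $A_v$ are not all zero, then $|\sum_vA_v|<\max_v|A_v|$.}
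\end{quote}

Write $z$ as a sum of oriented triangles with distinct vertices and with $|\det|\le\rho$. Repetitions are allowed, and signs are absorbed into the orientations. Each triangle gives a triple of nonzero vectors with sum zero, namely its sides. Since $z\in\cL(K^2)$, the list of all these sides can be partitioned into sublists $a_1,\dots,a_s$ of parallel vectors, each of which has sum zero and is minimal with this property. If $s=2$, pair $a_1$ with $a_2$. If $s\ge3$, the partial sums $b_i=a_1+\dots+a_i$ are nonzero for $i<s$, and we introduce the new triples
\[
(-b_i,\,-a_{i+1},\,b_{i+1}),\qquad 1\le i\le s-2 .
\]
As $b_1=a_1$ and $b_{s-1}=-a_s$, the entries of these triples, together with $a_1,\dots,a_s$, fall into pairs of opposite vectors.

Form a graph with one vertex for each triple and one edge for each pair. It has no loops, because a triple of nonzero vectors with sum zero cannot contain two opposite vectors. The entries of the triples give a labelling as in Krachun's theorem. The new triples have $A_v=0$, and for the others we take $A_v$ to be the determinant of the corresponding triangle. Then $\sum_vA_v=2\vol(z)$, and we obtain $|2\vol(z)|<\rho$.

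Now let $d\ge3$, and write
\[
z=\sum_\alpha\Pi_{u_\alpha,u'_\alpha}Q_\alpha,\qquad Q_\alpha\in\cL(K^{d-1}).
\]
Apply Proposition~\ref{prop:expansion} to a finite set containing all the heights $a_\alpha=h(u_\alpha)$ and $b_\alpha=h(u'_\alpha)$, and put $S_i=S_{c_i,t_i}$. By Proposition~\ref{prop:slice}(ii), the class $S_iz$ is an integer combination of translates of the $Q_\alpha$. Hence it lies in $\cL(K^{d-1})$, and
\[
\vol(S_iz)=\sum_\alpha\bigl(\one_{B_i}(a_\alpha)-\one_{B_i}(b_\alpha)\bigr)\vol(Q_\alpha).
\]
Combining this with \eqref{eq:prism-volume} and Proposition~\ref{prop:expansion}, we get the Cavalieri formula
\begin{equation}\label{eq:cavalieri}
\vol(z)=\sum_\alpha(b_\alpha-a_\alpha)\vol(Q_\alpha)=\sum_i(t_i-c_i)\vol(S_iz).
\end{equation}
By Proposition~\ref{prop:slice}(i), the class $S_iz$ is $(\rho/|t_i-c_i|)$-small. The induction hypothesis therefore gives
\[
|p\,(t_i-c_i)\vol(S_iz)|<\rho\qquad\text{for every }i.
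\]
The theorem follows from \eqref{eq:cavalieri} and the ultrametric inequality.
\end{proof}

\begin{remark}\label{rem:boxes}
The induction step also works for $d=2$ if $z$ is a sum of prisms over classes in $\cP(K^1)$. On the line, every $\rho$-small class satisfies $|\vol|\le\rho$. For integer combinations of axis-parallel boxes, one can therefore start the induction at $d=1$. This gives $|\vol(z)|\le\rho$ without using Krachun's theorem.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to turn a dissection into an identity between chains. After a linear change of coordinates, we may assume that each $E_j$ is spanned by the last $j$ standard basis vectors. Such a change preserves equidissections and balanced polygons.

\begin{proposition}\label{prop:field}
Suppose that a layered polytope is dissected into simplices $\sigma_1,\dots,\sigma_n$, oriented so that their determinants are positive. Then there is a finitely generated subfield $K\subset\R$, containing the coordinates of their vertices, such that $\sigma_1+\dots+\sigma_n\in\cL(K^d)$.
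\end{proposition}

\begin{proof}
We use the homological description of the polytope group \cite[Theorem~2.10]{Dupont2001}. It states that the assignment
\[
\sigma\longmapsto\sgn(\det\sigma)\,\one_{\conv(\sigma)}
\]
identifies $\cP(\R^d)$ with the group generated by the indicator functions of $d$-simplices, where functions that agree almost everywhere are regarded as equal.\footnote{The result is usually stated for the complex of ordered tuples. That complex maps onto the oriented one compatibly with the displayed assignment, so the oriented version follows.}

A balanced polygon corresponds to the sum of the positively oriented triangles of any of its triangulations. This class lies in $\cL(\R^2)$, because the interior edges cancel in each $\beta_\ell$. If $h(u)\ne h(u')$ and $\sigma$ is a nonflat simplex in $\R^{d-1}$, then $\Pi_{u,u'}\sigma$ is the standard, coherently oriented triangulation of the prism with bases $u+\sigma$ and $u'+\sigma$. Hence every tower corresponds, up to sign, to a class obtained from a balanced polygon by applying $d-2$ prism operators.

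It follows that $\sigma_1+\dots+\sigma_n$ is equal in $\cP(\R^d)$ to an integer combination of such classes. This equality is witnessed by finitely many flat simplices and the boundaries of finitely many $(d+1)$-simplices. Let $K$ be generated by the coordinates of the vertices of all the simplices involved, including the triangulations of the polygons, and of the points $u,u'$ in the prism operators. Order each $K^j$ as a subset of $\R^j$. The same equality then holds in $\cP(K^d)$, and it expresses $\sigma_1+\dots+\sigma_n$ as an element of $\cL(K^d)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:boxes}]
Consider an equidissection of a layered polytope into simplices $\sigma_1,\dots,\sigma_n$. Orient them positively, and let $\delta>0$ be their common determinant. Take $K$ as in Proposition~\ref{prop:field}, so that
\[
z=\sigma_1+\dots+\sigma_n\in\cL(K^d),\qquad \vol(z)=\frac{n\delta}{d!}.
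\]

Let $p$ be any prime. Choose a transcendence basis of $K$ over $\Q$, and give the rational function field that it generates the $p$-adic Gauss absolute value. The field $K$ is a finite extension of this function field, so any extension of the absolute value to $K$ is again discrete. With respect to such an extension, $z$ is $|\delta|$-small. Theorem~\ref{thm:bound} now gives
\[
\left|\,p\cdot\frac{n}{d!}\,\right|<1 .
\]
Since $n/d!$ is rational, this means that $p$ does not divide its reduced denominator. The prime $p$ was arbitrary, so $d!$ divides $n$. This proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:boxes} is trivial for $d=1$. For $d\ge2$, cut the given union along all the hyperplanes that contain a facet of one of its boxes. The pieces are axis-parallel boxes with disjoint interiors, and each of them is a tower over a rectangle. The union is therefore layered, and Theorem~\ref{thm:main} applies. One may use Remark~\ref{rem:boxes} here in place of Theorem~\ref{thm:bound}.
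\end{proof}

In the plane, a polygon is balanced exactly when it can be cut into pieces that translate to form a square \cite{HadwigerGlur1951}. The following example shows that the corresponding condition in space cannot replace the hypothesis of Theorem~\ref{thm:main}.

\begin{example}\label{ex:nine}
Consider the adjacent triangles
\[
\Delta=\conv\{(0,0),(2,0),(0,2)\},\qquad \Delta'=\conv\{(2,0),(2,1),(1,1)\},
\]
of areas $2$ and $1/2$, and let
\[
P=\bigl(\Delta\times[0,1]\bigr)\cup\bigl(\Delta'\times[0,2]\bigr).
\]
Bisecting $\Delta$ by a median divides $P$ into three triangular prisms of volume $1$. Each of these splits into three tetrahedra of volume $1/3$, so $P$ has an equidissection of size $9$.

Now cut off the piece $\Delta'\times[1,2]$ and translate it by $(-1,1,-1)$. The result is the L-shaped polycube with three cells. By Theorem~\ref{thm:boxes}, all its equidissections have size divisible by $6$. The polytope $P$ escapes this conclusion because its two layers are not individually balanced.
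\end{example}

\end{document}
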